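\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\n}{\mathfrak n}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Unique tangents without Hilbert's fifth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne proved that if a geodesic space with a doubling measure has unique tangents almost everywhere, then almost all of them are sub-Finsler Carnot groups. We give a short proof that uses neither the Gleason--Montgomery--Zippin theory nor the theorems of Berestovski\u{\i} and Mitchell. The generalized eigenfunctions of one compact operator realize the tangent directly as a group of matrices.
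\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of Le Donne's theorem on metric spaces with unique tangents \cite{LD11}. There are two things to prove: a unique tangent is almost always homogeneous, and a homogeneous geodesic space with a dilation is a Carnot group. Nearly all the difficulty is in the second.

Write $\Tan(X,x)$ for the set of pointed Gromov--Hausdorff tangents of $X$ at $x$; the definitions are in Section~\ref{sec:tangents}. Homogeneity comes from the following metric form of a principle of Preiss \cite{Pre87}.

\begin{theorem}[{\cite[Theorem 1.1]{LD11}}]\label{tantan}
Let $\mu$ be a doubling measure on a metric space $X$. Then $\mu$-almost every $x\in X$ has the following property. Whenever $(Y,y)\in\Tan(X,x)$ and $y'\in Y$,
\[
(Y,y')\in\Tan(X,x)\qquad\text{and}\qquad\Tan(Y,y')\subseteq\Tan(X,x).
\]
\end{theorem}

The main theorem identifies the tangents when they are unique.

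\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{LD11}}]\label{main}
Let $\mu$ be a doubling measure on a geodesic metric space $X$. At $\mu$-almost every point $x$ where $\Tan(X,x)$ has a single element, that element is isometric to a sub-Finsler Carnot group.
\end{theorem}

Here a \emph{Carnot group} is a connected, simply connected Lie group $N$ whose Lie algebra is a direct sum $V_1\oplus\dots\oplus V_s$ with $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=0$. We allow the trivial group. A norm $p$ on $V_1$ defines the \emph{sub-Finsler distance}
\begin{equation}\label{dCC}
d_{CC}(u,u')=\inf\int_0^1p\big(\gamma(t)^{-1}\dot\gamma(t)\big)\,dt,
\end{equation}
where $\gamma$ ranges over the smooth curves from $u$ to $u'$ with $\gamma^{-1}\dot\gamma\in V_1$.

The proof in \cite{LD11} rests on three deep results. The solution of Hilbert's fifth problem \cite{MZ55} makes the isometry group of the tangent a Lie group. Berestovski\u{\i}'s theorem \cite{Ber88} makes the distance sub-Finsler. Mitchell's theorem \cite{Mit85}, applied in a second blow-up, produces the Carnot group. The streamlined account in \cite{LD15} uses the same three results; see also \cite{Ber04}. The more general treatments in \cite{CKL24,LN21,LD25} still obtain the Lie structure from the structure theory of locally compact groups.

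We use none of these results. Instead, on the tangent we consider the operator $T$ that averages a function at unit scale and then composes it with a contracting dilation. On $\R$, with the dilation $x\mapsto\lambda x$, this operator has a polynomial eigenfunction of each degree $k$, with eigenvalue $\lambda^k$. In general $T$ is compact, so the generalized eigenfunctions with eigenvalues of modulus greater than $\theta>0$ span a finite-dimensional space. Although $T$ does not commute with isometries, a one-line estimate shows that they preserve this space. For small $\theta$, a packing argument and a covering argument show that they act on it faithfully. What remains is linear algebra and calculus in a matrix group. The outside tools are all textbook ones: the Lebesgue density theorem, Haar measure, the spectral theory of compact operators, the closed subgroup theorem for matrix groups, and the Chow--Rashevskii theorem.

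Several of the ideas have earlier sources. Extracting finite-dimensional representations from a compact averaging operator goes back to Peter and Weyl, and $T$ is a discrete analogue of the Ornstein--Uhlenbeck semigroup. Kleiner \cite{Kle10}, building on Colding and Minicozzi \cite{CM97}, replaced Hilbert's fifth problem by a finite-dimensional space of harmonic functions in Gromov's theorem on polynomial growth. For Lie groups, contracting automorphisms and the splitting in Claim~2 below were studied by Siebert and Hazod \cite{Sie86,HS88}. Our construction of the norm $p$ follows Berestovski\u{\i}'s method, in the easy case of a matrix group. The proof of Theorem~\ref{tantan} is a condensed form of the density argument of Preiss and Le Donne; compare \cite{GMR15,Bat22}. To our knowledge, what is new is the use of $T$ to obtain a faithful representation of the isometry group.

\subsection{Other consequences}

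The construction of the matrix group does not need geodesics. We therefore also recover the non-geodesic part of \cite[Theorem 1.4]{LD11}, in a sharper form that is known from \cite{LN21}.

\begin{theorem}\label{general}
Let $\mu$ be a doubling measure on a metric space $X$. At $\mu$-almost every point $x$ where $\Tan(X,x)$ has a single element, that element is isometric to a connected, simply connected nilpotent Lie group with a left-invariant distance inducing its topology.
\end{theorem}

A metric space is \emph{homogeneous} if its isometry group is transitive. A \emph{dilation of factor $\lambda$} is a bijection of the space that multiplies all distances by $\lambda$. Since our argument needs only one dilation, it also reproves the characterization in \cite{LD15}.

\begin{corollary}\label{characterization}
A locally compact, geodesic, homogeneous metric space with a dilation of factor different from $1$ is isometric to a sub-Finsler Carnot group.
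\end{corollary}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Pointed spaces and their tangents}\label{sec:tangents}

Balls $B(x,r)$ are closed, and a space is \emph{proper} if they are compact. Let $\M$ be the set of pointed proper metric spaces, up to pointed isometry. A sequence $(Y_i,y_i)$ converges to $(Y,y)$ in $\M$ if there are maps $\phi_i:Y\to Y_i$ with $\phi_i(y)=y_i$ such that, for every $R>0$,
\begin{gather*}
\sup_{z,z'\in B(y,R)}\big|d(\phi_iz,\phi_iz')-d(z,z')\big|\to0,\\
\sup_{z\in B(y_i,R)}\dist\big(z,\phi_iB(y,R+1)\big)\to0.
\end{gather*}
This convergence comes from a separable metrizable topology, and a limit of length spaces is geodesic; see \cite[Section 8.1]{BBI01} and \cite{Her16}. The definition shows at once that base points can be moved: for $y'\in Y$ and $y_i'\in Y_i$,
\begin{equation}\label{move}
d(y_i',\phi_iy')\to0\quad\Longrightarrow\quad(Y_i,y_i')\to(Y,y').
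\end{equation}

A Borel measure $\mu$ on $(X,d)$ is \emph{doubling} if there is $C$ such that $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all $x\in X$ and $r>0$. The completion $\bar X$ is then proper. Put
\[
X_{x,r}=(\bar X,d/r,x)\in\M .
\]
The set $\Tan(X,x)$ consists of the limits of $X_{x,r_i}$ along sequences $r_i\to0$. It is closed in $\M$ and invariant under rescaling of the distance.

We shall use the Lebesgue density theorem for doubling measures \cite[Theorem 1.8]{Hei01}: almost every point $x$ of a Borel set $\Sigma$ is a density point, that is, $\mu(\Sigma\cap B(x,r))/\mu(B(x,r))\to1$ as $r\to0$. At such a point
\begin{equation}\label{density}
\dist(z,\Sigma)=o(d(x,z))\qquad\text{as }z\to x.
\end{equation}
Indeed, for fixed $\epsilon\in(0,1)$, doubling shows that $B(z,\epsilon d(x,z))$ carries a definite fraction of the measure of $B(x,2d(x,z))$. It must therefore meet $\Sigma$ when $z$ is close to $x$.

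\section{Proofs of the results}

Call a metric space \emph{chain-connected} if, for every $r>0$, any two points are joined by a finite sequence with steps of length at most $r$. Geodesic spaces have this property. The heart of the paper is the first of the following two propositions.

\begin{proposition}\label{matrix}
Let $Y$ be a proper, homogeneous, chain-connected metric space. Let $\delta$ be a dilation of $Y$, of factor $\lambda\le1/2$, that fixes a point $o$. Then $(Y,o)$ is isometric to $(N,I)$, where $N$ is a closed group of invertible matrices with a left-invariant distance inducing its topology, and:
\begin{enumerate}
\item $\delta$ corresponds to an automorphism $a$ of $N$, given by conjugation by a matrix;
\item the Lie algebra $\n$ of $N$ is nilpotent, and $\exp:\n\to N$ is a diffeomorphism.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{carnot}
If the space $Y$ in Proposition~\ref{matrix} is geodesic, then $N$ is a Carnot group and its distance has the form \eqref{dCC}.
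\end{proposition}

\subsection{Some facts on the isometry group}

Let $Y$ be proper and homogeneous, and let $\delta$, $\lambda$, $o$ be as above. Give the isometry group $G$ of $Y$ the topology of uniform convergence on compact sets, and put
\[
|g|=d(o,go),\qquad G(r)=\{g:|g|\le r\},\qquad K=G(0).
\]
By Arzel\`a--Ascoli each $G(r)$ is compact. So $G$ is locally compact, and every open set containing the stabilizer $K$ contains $G(r)$ for some $r>0$. Writing the points of a chain as $g_io$, we see that
\begin{equation}\label{generate}
Y\text{ is chain-connected}\iff G(r)\text{ generates $G$ for every }r>0.
\end{equation}
The automorphism $\alpha(g)=\delta g\delta^{-1}$ of $G$ satisfies $|\alpha g|=\lambda|g|$.

If $H$ is a closed normal subgroup of $G$, then the orbit space $Y/H$ is a proper metric space with $d(Hx,Hy)=\min_{h\in H}d(x,hy)$. The group $G/H$ acts on it transitively by isometries, and the stabilizer of $Ho$ is the image of $K$.

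Cover $B(o,1)$ by $J$ balls of radius $\lambda$. Using $G$ and $\delta$, we can cover any ball of radius $\lambda^k$, $k\in\Z$, by $J$ balls of radius $\lambda^{k+1}$. Thus $J^{n+5}$ balls of radius $\lambda^2$ cover $B(o,\lambda^{-n-3})$. In particular,
\begin{equation}\label{packing}
B(o,5\lambda^{-n})\text{ contains at most $J^{n+5}$ points at mutual distances}\ge1.
\end{equation}

Finally, let $\nu$ be the image of a left Haar measure of $G$ under $g\mapsto go$. It is $G$-invariant, and it is finite and positive on balls of positive radius. Put $\kappa(x,y)=\max\{1-d(x,y),0\}$. By homogeneity we can normalize $\nu$ so that $\int\kappa(x,y)\,d\nu(y)=1$ for every $x$.

\subsection{Proof of Proposition \ref{matrix}}

Let $\B$ be the Banach space of continuous functions $f:Y\to\mathbb C$ with
\[
\norm f=\sup_{x\in Y}e^{-d(o,x)}|f(x)|<\infty .
\]
The group $G$ acts on $\B$ by $\pi(g)f=f\circ g^{-1}$, and $\norm{\pi(g)}\le e^{|g|}$. Define
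\[
Tf(x)=\int_Y\kappa(\delta x,y)f(y)\,d\nu(y).
\]
The invariance of $\kappa$ and $\nu$ gives
\begin{equation}\label{intertwine}
\pi(g)\,T=T\,\pi(\alpha g).
\end{equation}

The operator $T$ is compact on $\B$. Indeed, the functions $Tf$ with $\norm f\le1$ are uniformly Lipschitz on each ball, because $\kappa$ is Lipschitz. They also satisfy
\[
e^{-d(o,x)}|Tf(x)|\le e^{1-(1-\lambda)d(o,x)},
\]
and the right side tends to $0$ at infinity. So Arzel\`a--Ascoli applies.

We now use the Riesz--Schauder theorem \cite[Chapter VII]{Con90}: the nonzero spectrum of a compact operator consists of isolated eigenvalues, whose spectral projections have finite rank. Fix
\[
0<\theta<1/J
\]
which is not the modulus of an eigenvalue of $T$. Then $\B=E\oplus F$, where $E$ and $F$ are closed and $T$-invariant, $\dim E<\infty$, and the spectrum of $T$ lies in $\{|z|>\theta\}$ on $E$ and in $\{|z|<\theta\}$ on $F$. Let $T_E=T|_E$, and let $\Pi$ be the projection onto $F$ along $E$. By the spectral radius formula,
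\begin{equation}\label{gap}
\norm{T_E^{-n}}=o(\theta^{-n}),\qquad\norm{\Pi T^n}=o(\theta^n).
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{The space $E$ is $G$-invariant.}

\begin{proof}[Proof of Claim 1]
For $f\in E$ and $g\in G$, \eqref{intertwine} and \eqref{gap} give
\[
\norm{\Pi\pi(g)f}=\norm{\Pi T^n\pi(\alpha^ng)T_E^{-n}f}\le\norm{\Pi T^n}e^{|g|}\norm{T_E^{-n}f}\to0.\qedhere
\]
\end{proof}

Let $\rho:G\to\GL(E)$ be the resulting representation. It is continuous, since point evaluations span the dual of $E$. Define the linear map $a$ on $\End(E)$ by $a(A)=T_E^{-1}AT_E$. By \eqref{intertwine} we have $\rho\circ\alpha=a\circ\rho$. Hence $M=\ker\rho$ is a closed normal subgroup with $\alpha(M)=M$. Put
\[
W=\{A\in\End(E):a^nA\to0\text{ as }n\to\infty\},\qquad N=\rho(G)\cap(I+W).
\]
Then $N$ is a group and $a(N)=N$. We prove three further claims.

\begin{description}
\item[Claim 2] The group $N$ acts simply transitively on $Y/M$.
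\item[Claim 3] The group $N$ is closed in $\GL(E)$ and satisfies (2), and its orbit map to $Y/M$ is a homeomorphism.
\item[Claim 4] The group $M$ is trivial.
\end{description}
Together they prove the proposition: we transport the distance of $Y$ to $N$ by the orbit map, and (1) follows from $\delta(go)=\alpha(g)o$.

\begin{proof}[Proof of Claim 2]
By compactness of the torus, there are integers $n_j\to\infty$ such that $\zeta^{n_j}\to1$ for all eigenvalues $\zeta$ of $a$ of modulus $1$.

Let $A=\rho(g)$. Since $a^nA\in\rho(G(\lambda^n|g|))$, the sequence $(a^nA)_{n\ge0}$ is bounded and its limit points lie in $\rho(K)$. By the Jordan form of $a$, boundedness implies that $A=A_0+A_1$, where $A_1\in W$ and $A_0$ is a sum of eigenvectors with eigenvalues of modulus $1$. Therefore
\[
A_0=\lim_ja^{n_j}A\in\rho(K).
\]
As $a$ is multiplicative, $A\mapsto A_0$ is a homomorphism $\rho(G)\to\rho(K)$. Its kernel is $N$.

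If $A\in\rho(K)$, then $a^{-n}A$ stays in $\rho(K)$, so $(a^{-n}A_1)_{n\ge0}$ is bounded. Since $a^n\to0$ on $W$, this forces $A_1=0$. The homomorphism is thus the identity on $\rho(K)$, and
\[
\rho(G)=N\rtimes\rho(K).
\]
The claim follows, because $\rho(K)$ is the stabilizer of $Mo$.
\end{proof}

\begin{proof}[Proof of Claim 3]
Transport the distance of $Y/M$ to a proper left-invariant distance $d$ on $N$, and write $|u|=d(I,u)$. Then $|au|=\lambda|u|$. The balls
\[
\{u\in N:|u|\le r\}=\rho(G(r))\cap(I+W)
\]
are compact sets of matrices, and they decrease to $\{I\}$ as $r\to0$. So convergence for $d$ implies convergence of matrices.

For the converse, use on $W$ the norm $\norm A'=\sup_{n\ge0}\norm{a^nA}$, which $a$ does not increase. The annulus $\{\lambda\le|u|\le1\}$ is compact for $d$, hence compact as a set of matrices. So there is $c>0$ with $\norm{u-I}'\ge c$ on it. Every $u$ with $|u|\ge\lambda$ is carried into the annulus by some $a^n$ with $n\ge0$, and thus also satisfies $\norm{u-I}'\ge c$. Hence $\{|u|<\lambda\}$ is a neighborhood of $I$ in the matrix topology of $N$. Applying powers of $a$, we get the same for every ball about $I$. The two topologies therefore agree.

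In particular $N$ is a locally compact subgroup of $\GL(E)$, so it is closed. A closed group of matrices is an embedded Lie subgroup, and $\exp$ maps a neighborhood of $0$ in its Lie algebra $\n$ diffeomorphically onto a neighborhood of $I$ \cite[Chapter 3]{Hal15}. Here $\n\subseteq W$, since $N\subseteq I+W$. The map $a$ commutes with $\exp$, and its iterates eventually bring every point of $\n$, or of $N$, into these neighborhoods. So $\exp:\n\to N$ is a global diffeomorphism.

Finally, on the span of the brackets of length $k$, every eigenvalue of $a$ is a product of $k$ eigenvalues of $a|_\n$. These products tend to $0$ as $k\to\infty$, while $a$ is invertible. So the span is zero for large $k$, and $\n$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Claim 4]
Let $L$ be the subgroup generated by the symmetric set $S=\{s\in M:|s|<1\}$. It is open in $M$, and hence closed.

\smallskip
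\emph{The group $L$ is compact.} For $g\in G$ put
\[
D_n(g)=\sup\big\{|T^nf(go)-T^nf(o)|:f\in\B,\ \sup|f|\le1\big\}.
\]
Since $(T^nf)\circ g=T^n(f\circ\alpha^ng)$, we have $D_n(gh)\le D_n(g)+D_n(h)$. The $E$-component of $T^nf$ is $M$-invariant, so \eqref{gap} gives a constant $C$ with
\[
D_n(s)\le C\theta^n\qquad\text{for all $s\in S$ and all $n$}.
\]
On the other hand, induction on $n$ and the inequality $2\lambda+1\le2$ show that $T^nf(x)$ is an average of values of $f$ on $B(\delta^nx,2)$. If $|g|\ge5\lambda^{-n}$, these balls are disjoint for $x=o$ and $x=go$, and so $D_n(g)\ge1$.

Suppose that $|\cdot|$ is unbounded on $L$. Given $n$, take a shortest word $w=s_1\cdots s_k$ in $S$ with $|w|\ge5\lambda^{-n}$, and put $w_i=s_1\cdots s_i$. The points $w_io$ with $0\le i<k$ lie in $B(o,5\lambda^{-n})$. If $j\ge i+2$, then $w_i^{-1}w_j\in M\setminus S$ by minimality, so $d(w_io,w_jo)\ge1$. By \eqref{packing}, $k\le2J^{n+5}$. Consequently
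\[
1\le D_n(w)\le2CJ^5(J\theta)^n,
\]
which is false for large $n$. So $L$ lies in some $G(r)$ and is compact.

\smallskip
\emph{The group $L$ is normal in $G$.} Since $L$ is compact and is open in the normal subgroup $M$, the set $U=\{g\in G:gLg^{-1}\subseteq L\}$ is open. Hence so is the normalizer $U\cap U^{-1}$ of $L$. The normalizer contains $K$, because conjugation by $K$ preserves $S$. It therefore contains some $G(r)$ with $r>0$, and it equals $G$ by \eqref{generate}.

\smallskip
\emph{We have $L=M$.} Suppose that $m\in M$ moves a point $Lgo$ of $Y/L$ by less than $1$. Then $g^{-1}lmg\in S$ for some $l\in L$, and so $m\in L$ by normality. Thus every nontrivial element of $M/L$ moves every point of $Y/L$ by at least $1$. It follows that $Y/L\to Y/M$ is a covering, with fibers in bijection with $M/L$. By Claim~3 its base is homeomorphic to a vector space, so the covering is trivial.

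It remains to see that $Y/L$ is connected, which is clear when $Y$ is geodesic. In general, the component of $Lo$ is a sheet of the covering and hence is open. It is therefore preserved by $G(r)$ for small $r>0$. By \eqref{generate} it is preserved by $G$, so it is all of $Y/L$.

\smallskip
We have shown that $M$ is compact. Since $\alpha(M)=M$, we have $\max_M|\cdot|=\lambda\max_M|\cdot|$, so $M$ fixes $o$. Being normal in the transitive group $G$, it fixes every point of $Y$.
\end{proof}

\subsection{Proof of Proposition \ref{carnot}}

Keep the notation $|u|=d(I,u)$ on $N$, and let $\log$ be the inverse of $\exp$. For $v\in\n$ define
\[
p(v)=\sup_{t>0}\frac{|\exp tv|}{t}\in[0,\infty],\qquad V_1=\{v\in\n:p(v)<\infty\}.
\]
For $u_j\in N$ and $t_j\downarrow0$ we have
\begin{equation}\label{lsc}
\frac{\log u_j}{t_j}\to v\quad\Longrightarrow\quad p(v)\le\liminf_j\frac{|u_j|}{t_j}.
\end{equation}
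Indeed, with $k_j=\lfloor t/t_j\rfloor$ we have $u_j^{k_j}\to\exp tv$ and $|u_j^{k_j}|\le t|u_j|/t_j$. Taking $u_j=\exp(t_jv)\exp(t_jv')$ gives $p(v+v')\le p(v)+p(v')$. Clearly $p(tv)=|t|p(v)$ for $t\ne0$, and $p$ vanishes only at $0$. So $V_1$ is a subspace and $p$ is a norm on it.

\smallskip
\emph{Geodesics are tangent to $V_1$.} Let $C$ bound $\norm{\log u}$ on the unit ball. If $0<|u|\le1$ and $k=\lfloor1/|u|\rfloor$, then $|u^k|\le1$, and so
\[
\norm{\log u}\le C/k\le2C|u|.
\]
Now let $u\in N$ be arbitrary, put $\ell=|u|$, and let $\gamma:[0,\ell]\to N$ be a unit-speed geodesic from $I$ to $u$. By the last estimate, $\gamma$ is a Lipschitz curve of matrices, so it is differentiable almost everywhere. Applying \eqref{lsc} to $u_j=\gamma(t)^{-1}\gamma(t+t_j)$, we obtain
\begin{equation}\label{ode}
\dot\gamma=\gamma\xi,\qquad\text{with $\xi(t)\in V_1$ and $p(\xi(t))\le1$ for almost every $t$}.
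\end{equation}

\emph{The stratification.} Put $V_{j+1}=[V_1,V_j]$. Equation \eqref{ode} with $\gamma(0)=I$ can be solved in the connected Lie subgroup whose Lie algebra is $\sum_jV_j$. By uniqueness of solutions, that subgroup contains $u$. As $u$ was arbitrary, $\sum_jV_j=\n$.

Since $p(av)=\lambda p(v)$, the map $a/\lambda$ is a linear isometry of $(V_1,p)$. So all complex eigenvalues of $a$ on $V_1$ have modulus $\lambda$. The iterated bracket maps $V_1^{\otimes j}$ onto $V_j$ and intertwines $a^{\otimes j}$ with $a$. Hence all eigenvalues of $a$ on $V_j$ have modulus $\lambda^j$. These moduli are distinct, so the sum of the $V_j$ is direct and only finitely many terms are nonzero. Thus $N$ is a Carnot group.

\smallskip
\emph{The distance.} Let $\sigma:[0,1]\to N$ be smooth, with $\eta=\sigma^{-1}\dot\sigma\in V_1$. The ordered products $\prod_{i=1}^k\exp(\eta(i/k)/k)$ converge to $\sigma(0)^{-1}\sigma(1)$, and their distance from $I$ is at most $\frac1k\sum_{i=1}^kp(\eta(i/k))$. Letting $k\to\infty$ gives $d\le d_{CC}$.

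Conversely, mollify the function $\xi$ in \eqref{ode} to get smooth maps $\xi_j:[0,\ell]\to V_1$ with $p(\xi_j)\le1$ and $\xi_j\to\xi$ in $L^1$. The solutions of $\dot\gamma_j=\gamma_j\xi_j$, $\gamma_j(0)=I$, satisfy $d_{CC}(I,\gamma_j(\ell))\le\ell$. By Gr\"onwall's inequality, $\gamma_j(\ell)\to u$. The Chow--Rashevskii theorem \cite[Chapter 2]{Mon02} says that, when $V_1$ generates $\n$, the function $d_{CC}$ is a finite distance inducing the manifold topology. (Its proof gives piecewise smooth curves, which can be reparametrized to be smooth.) Hence $d_{CC}(I,u)\le\ell=d(I,u)$. Both distances are left-invariant, so $d=d_{CC}$.\qed

\subsection{Proof of Theorem \ref{tantan}}

For $U$ in a countable base of $\M$ and an integer $k\ge1$, let
\[
\Sigma(U,k)=\{x\in X:X_{x,r}\notin U\text{ for all }r\in(0,1/k)\}.
\]
This set is closed, because $x\mapsto X_{x,r}$ is continuous by \eqref{move}. Almost every $x$ is a density point of each $\Sigma(U,k)$ that contains it. Fix such an $x$.

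Let $X_{x,r_i}\to(Y,y)$ with $r_i\to0$. We may take the maps $\phi_i$ to have values in $X$, which is dense in $\bar X$. Suppose that $(Y,y')\notin\Tan(X,x)$ for some $y'\in Y$. Then $x\in\Sigma(U,k)$ for some $k$ and some basic neighborhood $U$ of $(Y,y')$. Since $d(x,\phi_iy')=O(r_i)$, \eqref{density} provides points $x_i\in\Sigma(U,k)$ with $d(x_i,\phi_iy')=o(r_i)$. By \eqref{move},
\[
X_{x_i,r_i}\to(Y,y')\in U,
\]
which contradicts $x_i\in\Sigma(U,k)$. This proves the first assertion. The second follows, since $\Tan(X,x)$ is closed and invariant under rescaling.\qed

\subsection{Proof of Theorem \ref{main}}

Let $x$ satisfy the conclusion of Theorem~\ref{tantan}, and suppose that $\Tan(X,x)=\{(Y,o)\}$. For every $y\in Y$, the space $(Y,y)$ is a tangent at $x$, so it is isometric to $(Y,o)$. Thus $Y$ is homogeneous. Every rescaling of $(Y,o)$ is also a tangent, so $Y$ has dilations of every factor fixing $o$. Finally, $Y$ is proper, and it is geodesic because $X$ is. Propositions~\ref{matrix} and~\ref{carnot} now apply with $\lambda=1/2$.\qed

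\subsection{Proofs of Theorem \ref{general} and Corollary \ref{characterization}}

\begin{proof}[Proof of Theorem \ref{general}]
As in the previous proof, the tangent $Y$ is proper and homogeneous, and it has dilations of every factor fixing $o$. By Proposition~\ref{matrix} it suffices to show that $Y$ is chain-connected. This is known (see \cite{LD25}), and here is a proof.

Let $\Gamma_r$ be the open subgroup generated by $G(r)$. Conjugation by a dilation of factor $r$ fixing $o$ carries $\Gamma_1$ onto $\Gamma_r$. So, by \eqref{generate}, we need only show that $\Gamma_1=G$. Otherwise $\inf\{|g|:g\notin\Gamma_r\}=cr$ for some $c\in[1,\infty)$, and the groups $\Gamma_r$ are pairwise distinct. But for $1\le r\le2$ the group $\Gamma_r$ is generated by some of the cosets of $\Gamma_1$ that meet the compact set $G(2)$. There are only finitely many such cosets, a contradiction.
\end{proof}

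\begin{proof}[Proof of Corollary \ref{characterization}]
Compose the dilation with an isometry so that it fixes a point $o$. Then replace it by a positive or negative power whose factor is at most $1/2$. Some ball about $o$ is compact, and dilating it shows that the space is proper. Apply Propositions~\ref{matrix} and~\ref{carnot}.
\end{proof}

\end{document}
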